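\documentclass[oneside,a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tmu}{\widetilde{\mu}}
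\newcommand{\tsigma}{\widetilde{\sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}
\newcommand{\dd}{\;{\rm d}}

\title{A short proof of the central limit theorem for $\Z^2$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the functional central limit theorem of P\`ene and Thomine for $\Z^2$-extensions satisfying a spectral local limit theorem. This is the abstract result behind their limit theorems for the periodic Lorentz gas. No moment is computed. A telescoping identity shows that the characteristic function of the Birkhoff sums approximately solves an affine equation, whose solution is the characteristic function of the limit.
\end{abstract}

\maketitle

\section{Introduction}

For a chaotic map preserving a probability measure, Birkhoff sums of length $n$ grow like $n$, and those of centered observables fluctuate at scale $\sqrt n$. In infinite measure, the role of $n$ is played by the time spent in a set of finite measure, which stays random in the limit. For a $\Z^2$-extension with diffusive behaviour, this time is of order $\ln n$, and its limit law is exponential. One then expects the sums of an observable with null integral to be of order $\sqrt{\ln n}$, and to look like a Gaussian variable with an exponentially distributed variance.

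For Markov processes, the study of occupation times and of their fluctuations goes back to Dobrushin~\cite{Do}, Darling and Kac~\cite{DK}, Kesten~\cite{Ke} and Kasahara~\cite{Ka}. For the planar Lorentz gas with finite horizon, the exponential law is due to Dolgopyat, Sz\'asz and Varj\'u~\cite{DSV}. Dynamical observables with null integral have been treated in two ways. Thomine~\cite{Th1,Th2} used induction, which relies on a Gibbs--Markov structure. P\`ene and Thomine used the method of moments under spectral assumptions, first for observables which depend only on the cell~\cite{PT1}, then for general observables~\cite{PT2}. P\`ene~\cite{Pe} later adapted the moment method to the infinite horizon, for observables depending only on the cell.

Our aim is to prove the main theorem of~\cite{PT2} (Theorem~2.1 there and below) more simply, with the same hypotheses and the same conclusion. The original proof expands each moment into products of operators, splits each factor in two, finds the patterns which survive in the limit, estimates multiple harmonic sums, and counts the patterns to recognize the limit law. None of these steps is needed here. We show directly that the joint characteristic function $\varphi_n$ of the two normalized sums satisfies
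\begin{equation}\label{eq:intro}
 \varphi_n=1+\Phi(0)\Big(i\alpha-\frac{\beta^2\tsigma^2(f)}{2}\Big)\varphi_n+o(1)\, ,
\end{equation}
where $(\alpha,\beta)$ is the Fourier variable, $\Phi(0)$ is the constant in the local limit theorem and $\tsigma^2(f)$ is the Green--Kubo variance. To do so, we regard the characteristic function as a linear form in the initial density, and apply one identity, Equation~\eqref{eq:FK}, three times. The first application shows that the initial density hardly matters, the second produces the variance, and the third gives~\eqref{eq:intro}.

Several ingredients are borrowed. Equation~\eqref{eq:FK} is a discrete form of the Feynman--Kac equation; see~\cite{FP} for this equation and its relation to Kac's moment formula. Kasahara~\cite{Ka} treated functions with null integral by splitting a Green kernel into a divergent constant and a potential part. We use the operator version of this splitting from~\cite{PT1,PT2}. The passage from a fixed time to the functional statement also follows~\cite{PT2}. What we add is the argument of Subsection~\ref{subsec:one}, which replaces the computation of moments. Its key point is that a characteristic function is bounded by $1$, and that this trivial bound yields an operator bound which is uniform in time.

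Section~\ref{sec:main} contains the setting, the theorem, and the two general results of ergodic theory that we quote. The proof is in Section~\ref{sec:proof}, and uses no result of~\cite{PT1,PT2}.

\section{Context and main result}\label{sec:main}

\subsection{General context}

Let $T$ preserve the probability space $(A,\mu)$, let $P$ be its transfer operator, and let $F:A\to\Z^2$ be measurable. Write $S_\ell F:=\sum_{k=0}^{\ell-1}F\circ T^k$. The $\Z^2$-extension defined by $F$ is the map
\[
 \tT(x,a):=(Tx,a+F(x))\quad\text{on}\quad\tA:=A\times\Z^2\, .
\]
It preserves the product $\tmu$ of $\mu$ and the counting measure. For a function $u$ on $\tA$ and a real number $t\ge0$, we set
\[
 u_a:=u(\cdot,a)\, ,\qquad I(u):=\int_{\tA}u\dd\tmu\, ,\qquad
 \tS_tu:=\int_0^tu\circ\tT^{\lfloor s\rfloor}\dd s\, .
\]
Thus $t\mapsto\tS_tu$ is the linear interpolation of the Birkhoff sums of $u$. For $\ell\ge1$ and $a\in\Z^2$, let $Q_{\ell,a}(k):=P^\ell(\one_{\{S_\ell F=a\}}k)$. The transfer operator $\tP$ of $\tT$ then satisfies
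\begin{equation}\label{eq:transfer}
 (\tP^\ell u)_a=\sum_{b\in\Z^2}Q_{\ell,a-b}(u_b)\qquad\text{for }u\in\Lbb^1(\tA,\tmu)\, .
\end{equation}

We shall work with a Banach space $\Bcal$ of functions or distributions on $A$, complexified if necessary. As usual, operators on $\Bcal$ agree on $\Bcal\cap\Lbb^1(A,\mu)$ with their $\Lbb^1$ versions, and a sequence converging in both $\Bcal$ and $\Lbb^1$ has the same limit in the two spaces.\footnote{The last property only lightens the notation. Without it, replace $\Bcal\cap\Lbb^1$ by the closure of its diagonal in $\Bcal\times\Lbb^1$, let operators act on both components, and read $\Bcal$-norms on the first component and integrals on the second. The proof is unchanged, because the $Q_{\ell,a}$ and the multiplications by $f_a$ are bounded on both factors, and $\Ebb_\mu$ takes the same value on both components.}

\subsection{The limit theorem}

\begin{theorem}[P\`ene and Thomine~\cite{PT2}]\label{thm:main}
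Let $(\tA,\tmu,\tT)$ be conservative and ergodic, and let $p,p^*\in[1,\infty]$ be conjugate exponents. Suppose that $\Bcal$ contains $\one:=\one_A$, and that one of the following holds:
\begin{itemize}
 \item $p=1$, and $\Ebb_\mu$ extends from $\Bcal\cap\Lbb^1(A,\mu)$ to a continuous linear form on $\Bcal$;
 \item $p>1$, and $\Bcal$ embeds continuously in $\Lbb^p(A,\mu)$.
\end{itemize}
Suppose that there are $\eta>0$ and a non-degenerate Gaussian density $\Phi$ on $\R^2$ such that, for $\ell\ge1$,
\begin{equation}\label{eq:LLT}
 \sup_{a\in\Z^2}\norm{Q_{\ell,a}-\frac{\Phi(a/\sqrt\ell)}{\ell}\,\Ebb_\mu[\cdot]\,\one}{\Lcal(\Bcal,\Bcal)}=O(\ell^{-1-\eta})\, .
\end{equation}
Let $g\in\Lbb^1(\tA,\tmu)$ and $f$ be real-valued, with $I(f)=0$ and, for some $\varkappa>0$,
\begin{equation}\label{eq:hypf}
 \sum_{a\in\Z^2}(1+|a|^\varkappa)\norm{f_a\times\cdot}{\Lcal(\Bcal,\Bcal)}<\infty\, ,\qquad
 \sum_{a\in\Z^2}\norm{f_a}{\Lbb^{p^*}(A,\mu)}<\infty\, .
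\end{equation}
Then the series
\[
 \tsigma^2(f):=I(f^2)+2\sum_{\ell\ge1}I(f\cdot f\circ\tT^\ell)
\]
converges absolutely. For all $0<T_1<T_2$ and every probability measure $\nu\ll\tmu$,
\begin{equation}\label{eq:main}
 \bigg(\frac{\tS_{nt}g}{\ln n},\frac{\tS_{nt}f}{\sqrt{\ln n}}\bigg)_{t\in[T_1,T_2]}
 \longrightarrow\Big(I(g)\,\Phi(0)\Ecal,\ \tsigma(f)\sqrt{\Phi(0)\Ecal}\,\Ncal\Big)_{t\in[T_1,T_2]}
\end{equation}
as $n\to+\infty$, in distribution under $\nu$ in $\Ccal([T_1,T_2],\R^2)$. Here $\Ecal$ is standard exponential, $\Ncal$ is standard Gaussian, and they are independent.
\end{theorem}

\begin{remark}
The proof needs less than~\eqref{eq:hypf}. The weight $1+|a|^\varkappa$ can be replaced by $\ln^2(2+|a|)$. The second condition serves only to ensure that each $f_a$ is bounded when $p=1$.
\end{remark}

In~\cite{PT2}, the functional limit theorems for the finite horizon Lorentz gas are obtained from Theorem~\ref{thm:main} by checking its hypotheses for the collision map, and by a time change for the flow. We do not repeat these deductions.

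\subsection{Two classical results}

Both statements concern a conservative ergodic system $(\tA,\tmu,\tT)$. They are used only in Subsection~\ref{subsec:functional}.

\smallskip
\noindent\textbf{Hopf's theorem}~\cite[Theorem~2.2.5]{Aa}. \emph{If $u,u'$ are integrable, $u'\ge0$ and $I(u')>0$, then $\tS_nu/\tS_nu'\to I(u)/I(u')$ almost everywhere.}

\smallskip
\noindent\textbf{Zweim\"uller's theorem} (a special case of~\cite[Theorem~1]{Zw}). \emph{Let $X_n$ be measurable maps from $\tA$ to a separable metric space, with $d(X_n\circ\tT,X_n)\to0$ almost everywhere. If $(X_n)$ converges in distribution under one probability measure $\nu\ll\tmu$, then it converges to the same limit under all of them.}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $g_0:=\one_{A\times\{0\}}$ and $\nu_0:=\mu\otimes\delta_0$, so that $g_0$ is the density of $\nu_0$. The letter $C$ denotes constants which may change from line to line.

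\subsection{Two estimates}

Put $w(a):=1+\ln(1+|a|)$, so that $w(a-b)\le w(a)w(b)$. For a function $k$ on $A$, let $\norm{k}{\times}\in[0,\infty]$ be the larger of $\norm{k}{\infty}$ and the norm of the multiplication by $k$ on $(\Bcal\cap\Lbb^1,\norm{\cdot}{\Bcal})$. We use a space $\Xcal$ of densities and a space $\Mcal$ of multipliers. They consist of the functions in $\Lbb^1(\tA,\tmu)$ for which, respectively,
\[
 \norm{u}{\Xcal}:=\sum_{a\in\Z^2}w(a)\norm{u_a}{\Bcal}<\infty\, ,\qquad
 \norm{v}{\Mcal}:=\sum_{a\in\Z^2}w(a)^2\norm{v_a}{\times}<\infty\, .
\]
The space $\Mcal$ is a Banach algebra containing $g_0$, and it embeds continuously in $\Xcal$ because $\one\in\Bcal$. In both cases of the theorem, $\Ebb_\mu$ is continuous on $\Bcal$, so $I$ is continuous on $\Xcal$.

Moreover $f\in\Mcal$. Indeed, $f_a^{2j}\in\Bcal\cap\Lbb^1$ for all $j\ge1$, since $f_a$ is bounded if $p=1$ and $\Bcal\subset\Lbb^1$ if $p>1$. Hence $\Ebb_\mu[f_a^{2j}]\le C\norm{f_a\times\cdot}{\Lcal(\Bcal,\Bcal)}^{2j}$. Taking $2j$-th roots and letting $j\to\infty$ gives $\norm{f_a}{\infty}\le\norm{f_a\times\cdot}{\Lcal(\Bcal,\Bcal)}$, and~\eqref{eq:hypf} applies.

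\begin{lemma}\label{lem:estimates}
For all $u\in\Xcal$, $v\in\Mcal$ and $k\ge1$,
\begin{align}
 \sum_{\ell\ge1}\norm{v\,\tP^\ell u-\frac{\Phi(0)}{\ell}I(u)\,v}{\Xcal}&\le C\norm{v}{\Mcal}\norm{u}{\Xcal}\, ,\label{eq:green}\\
 \int_{\tA}|v|\circ\tT^k\dd\nu_0&\le\frac Ck\norm{v}{\Mcal}\, .\label{eq:late}
\end{align}
\end{lemma}

\begin{proof}
Let $R_{\ell,a}:=Q_{\ell,a}-\Phi(0)\ell^{-1}\Ebb_\mu[\cdot]\one$. We use~\eqref{eq:LLT} and the fact that $\Phi$ is bounded and Lipschitz, then split the sum at $\ell=|a|^2$:
\[
 \sum_{\ell\ge1}\norm{R_{\ell,a}}{\Lcal(\Bcal,\Bcal)}
 \le C\sum_{\ell\ge1}\bigg(\frac1{\ell^{1+\eta}}+\frac1\ell\min\Big\{1,\frac{|a|}{\sqrt\ell}\Big\}\bigg)\le Cw(a)\, .
\]
By~\eqref{eq:transfer}, the $\ell$-th function in~\eqref{eq:green} equals $v_a\sum_bR_{\ell,a-b}(u_b)$ on the cell $A\times\{a\}$. So the left-hand side of~\eqref{eq:green} is at most
\[
 C\sum_{a,b\in\Z^2}w(a)\norm{v_a}{\times}w(a-b)\norm{u_b}{\Bcal}\le C\norm{v}{\Mcal}\norm{u}{\Xcal}\, .
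\]
The integral in~\eqref{eq:late} is at most $\sum_a\norm{v_a}{\infty}\mu(S_kF=a)$, and $\mu(S_kF=a)=\Ebb_\mu[Q_{k,a}(\one)]\le C/k$ by~\eqref{eq:LLT}.
\end{proof}

Let $c_\ell:=I(f\cdot f\circ\tT^\ell)=I(f\,\tP^\ell f)$ for $\ell\ge0$. Since $I(f)=0$, Equation~\eqref{eq:green} with $u=v=f$ gives $\sum_\ell|c_\ell|<\infty$. This is the first claim of the theorem. It also follows that $\tsigma^2(f)=\lim_nn^{-1}I((\tS_nf)^2)\ge0$.

\subsection{Convergence in distribution for $t=1$}\label{subsec:one}

Write $Z_mu:=\sum_{k=1}^mu\circ\tT^k$, with $Z_0u=0$.

\begin{proposition}\label{prop:one}
Under $\nu_0$, the pair $(Z_ng_0/\ln n,\,Z_nf/\sqrt{\ln n})$ converges in distribution to $(\Phi(0)\Ecal,\,\tsigma(f)\sqrt{\Phi(0)\Ecal}\,\Ncal)$.
\end{proposition}

\begin{proof}
Fix $\alpha,\beta\in\R$. For large $n$, set
\[
 \eps:=\frac1{\sqrt{\ln n}}\, ,\qquad h:=\alpha\eps^2g_0+\beta\eps f\, ,\qquad v:=e^{ih}-1\, ,\qquad
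 \gamma:=i\alpha-\frac{\beta^2\tsigma^2(f)}2\, .
\]
The exponential series in the Banach algebra $\Mcal$ gives
\begin{equation}\label{eq:taylor}
 v=i\beta\eps f+\eps^2\Big(i\alpha g_0-\frac{\beta^2}2f^2\Big)+O(\eps^3)\quad\text{in }\Mcal\text{, hence in }\Xcal\, .
\end{equation}
For $m\ge0$ and $u\in\Lbb^1(\tA,\tmu)$, define
\[
 \Lambda_m(u):=\int_{\tA}u\,e^{iZ_mh}\dd\tmu\, ,\qquad\varphi_m:=\Lambda_m(g_0)\, .
\]
These depend on $n$ through $h$. All the implied constants below are independent of $m$ and $n$. Note that $|\varphi_m|\le1$, and that $\varphi_n$ is the characteristic function of our pair at $(\alpha,\beta)$.

We integrate against $u$ the telescoping sum
\[
 e^{iZ_mh}=1+\sum_{\ell=1}^m\big(v\,e^{iZ_{m-\ell}h}\big)\circ\tT^\ell\, ,
\]
and obtain
\begin{equation}\label{eq:FK}
 \Lambda_m(u)=I(u)+\sum_{\ell=1}^m\Lambda_{m-\ell}\big(v\,\tP^\ell u\big)\, .
\end{equation}

\medskip
\noindent\textbf{Step 1: the initial density hardly matters.} We claim that
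\begin{equation}\label{eq:forget}
 \Lambda_m(u)=\varphi_mI(u)+O(\eps\norm{u}{\Xcal})\qquad\text{for all }m\ge0\text{ and }u\in\Xcal\, .
\end{equation}
Let $D_m\in[0,\infty]$ be the norm of the linear form $\Lambda_m-\varphi_mI$ on $\Xcal$. Then $D_0=0$ and, since $|\varphi_j|\le1$, the norm of $\Lambda_j$ is at most $C+D_j$. Given $u\in\Xcal$, the function $u':=u-I(u)g_0$ has null integral, so~\eqref{eq:FK} gives
\[
 \Lambda_m(u)-\varphi_mI(u)=\Lambda_m(u')=\sum_{\ell=1}^m\Lambda_{m-\ell}\big(v\,\tP^\ell u'\big)\, .
\]
By~\eqref{eq:green}, $\sum_\ell\|v\,\tP^\ell u'\|_{\Xcal}\le C\eps\norm{u}{\Xcal}$. Therefore, for some constant $K$ and all $m\ge1$,
\[
 D_m\le K\eps\Big(1+\max_{j<m}D_j\Big)\, .
\]
Once $K\eps\le1/2$, induction on $m$ gives $D_m\le2K\eps\le1$. This proves~\eqref{eq:forget}. In particular, the forms $\Lambda_m$ are uniformly bounded on $\Xcal$.

\medskip
\noindent\textbf{Step 2: the variance.} Taking $u=f$ in~\eqref{eq:FK}, we get
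\[
 \Lambda_m(f)=\sum_{\ell=1}^m\varphi_{m-\ell}\,I\big(v\,\tP^\ell f\big)+O(\eps^2)
 =i\beta\eps\sum_{\ell=1}^mc_\ell\,\varphi_{m-\ell}+O(\eps^2)\, .
\]
The first equality uses~\eqref{eq:forget} and the bound $\sum_\ell\|v\,\tP^\ell f\|_{\Xcal}=O(\eps)$ from~\eqref{eq:green}. The second uses~\eqref{eq:green} for the multiplier $v-i\beta\eps f$, whose norm is $O(\eps^2)$. Now apply $\Lambda_m$ to~\eqref{eq:taylor}, using~\eqref{eq:forget} for the term of order $\eps^2$:
\begin{equation}\label{eq:Lv}
 \Lambda_m(v)=\eps^2\bigg[\Big(i\alpha-\frac{\beta^2}2c_0\Big)\varphi_m-\beta^2\sum_{\ell=1}^mc_\ell\,\varphi_{m-\ell}\bigg]+O(\eps^3)\, .
\end{equation}
In particular, $\Lambda_m(v)=O(\eps^2)$ for all $m\ge0$.

For $n/4\le j\le n$, Equation~\eqref{eq:late} gives
\[
 |\varphi_n-\varphi_j|\le\sum_{k=j+1}^n\int_{\tA}|h|\circ\tT^k\dd\nu_0=O(\eps)\, .
\]
If $n/2\le m\le n$, we may thus replace $\varphi_m$, and each $\varphi_{m-\ell}$ with $\ell\le n/4$, by $\varphi_n$ in~\eqref{eq:Lv}. Since $\sum_{\ell>n/4}|c_\ell|\to0$, we obtain
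\begin{equation}\label{eq:Lv2}
 \Lambda_m(v)=\eps^2\big(\gamma\varphi_n+o(1)\big)\qquad\text{uniformly for }n/2\le m\le n\, .
\end{equation}

\medskip
\noindent\textbf{Step 3: the affine equation.} Take $u=g_0$ and $m=n$ in~\eqref{eq:FK}. By~\eqref{eq:green} and the uniform boundedness of the forms $\Lambda_j$,
\[
 \varphi_n=1+\Phi(0)\sum_{\ell=1}^n\frac{\Lambda_{n-\ell}(v)}{\ell}+O(\eps)\, .
\]
The terms with $\ell>n/2$ contribute $O(\eps^2)$. For the others we use~\eqref{eq:Lv2} and the fact that $\eps^2\sum_{\ell\le n/2}\ell^{-1}\to1$. Hence $\varphi_n=1+\Phi(0)\gamma\varphi_n+o(1)$. As $\operatorname{Re}\gamma\le0$, this yields
\[
 \lim_{n\to+\infty}\varphi_n=\frac1{1-\Phi(0)\gamma}=\Ebb\big[e^{\gamma\Phi(0)\Ecal}\big]
 =\Ebb\Big[e^{i\alpha\Phi(0)\Ecal+i\beta\tsigma(f)\sqrt{\Phi(0)\Ecal}\,\Ncal}\Big]\, .
\]
L\'evy's continuity theorem concludes the proof.
\end{proof}

\subsection{Functional convergence}\label{subsec:functional}

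\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Enlarging the interval, we may assume that $T_1\le1\le T_2$. Let $u\in\{g_0,f\}$. Since $Z_nu=\tS_{n+1}u-u$,
\[
 \sup_{t\in[T_1,T_2]}\big|\tS_{nt}u-Z_nu\big|\le\norm{u}{\infty}+\sum_{k=\lfloor nT_1\rfloor}^{\lfloor nT_2\rfloor}|u|\circ\tT^k\, .
\]
By~\eqref{eq:late}, the right-hand side stays bounded in $\Lbb^1(\nu_0)$ as $n\to+\infty$. After division by $\sqrt{\ln n}$, it tends to $0$ in probability. Proposition~\ref{prop:one} therefore implies~\eqref{eq:main} for $g=g_0$ and $\nu=\nu_0$. Since $|(\tS_su)\circ\tT-\tS_su|\le2\norm{u}{\infty}$ for all $s\ge0$, Zweim\"uller's theorem applies in $\Ccal([T_1,T_2],\R^2)$. It gives~\eqref{eq:main} for $g=g_0$ and every $\nu\ll\tmu$.

Finally, let $g$ be integrable and $g':=g-I(g)g_0$. By Hopf's theorem, $\tS_sg'/\tS_sg_0\to0$ almost everywhere as $s\to+\infty$ along the integers, hence along the reals by interpolation. As $s\mapsto\tS_sg_0$ is nondecreasing,
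\[
 \sup_{t\in[T_1,T_2]}\frac{|\tS_{nt}g'|}{\ln n}\le\frac{\tS_{nT_2}g_0}{\ln n}\,\sup_{s\ge nT_1}\frac{|\tS_sg'|}{\tS_sg_0}
\]
for large $n$. Under $\nu$, the first factor on the right is tight and the second tends to $0$ almost surely, so the left-hand side tends to $0$ in probability. Since $g=I(g)g_0+g'$, this proves~\eqref{eq:main}.
\end{proof}

\end{document}
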